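\documentclass{article}

\usepackage{amsmath}

\newcommand{\F}{{\cal F}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}{Question}

\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\qed\medskip}

\title{Forklift Sorting, Two Entries at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A forkstack may push up to $s$ items, and pop up to $t$ items, in one
move. Albert and Atkinson proved that the permutations it sorts form a
finitely based class. For finite $s$ and $t$ they also showed that a
deterministic pushdown automaton can select one sorting procedure for
each of these permutations, so that the class has an algebraic
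generating function. We derive both theorems from a single condition
on pairs of entries. The same argument gives explicit equations for
the generating functions. These show that the class of the unlimited
forkstack is algebraic too, which answers a question of those authors.
\end{abstract}

\section{Introduction}

Since Knuth's analysis of the stack \cite{Knu}, two questions have been
asked of one sorting device after another (see \cite{Bon}). Which
patterns obstruct sorting, and how many permutations of each length
can be sorted? Albert and Atkinson \cite{AA} asked them of the
{\em forkstack}. Here numbered boxes pass from an input stack to a
working stack, and from there to an output stack. A forklift may carry
several boxes at once, keeping their order, and the output must finally
read $12\cdots n$ from the top.

Their main enumerative result is that, when the loads are bounded, a
deterministic pushdown automaton accepts exactly one sorting procedure
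for each sortable permutation \cite[Theorem 12 and Corollary 13]{AA}.
Its proof shows that the lattice path of a reduced procedure is an
invariant, identifies pushes and then pops which cannot be altered,
reduces equivalence to that of ``rise-fall'' sequences, and classifies
these by decoding them from their output. Their finite basis theorem
\cite[Theorem 4]{AA} has a separate proof, which traces the ways in
which a greedy algorithm can fail. We know of no later proof of either
result.

We prove both results, as Theorems \ref{DPDA} and \ref{BASIS}, starting
from one observation. With the present conventions an ordinary stack is
defeated by the pattern $213$, since the $1$ comes to rest on the $2$.
A forkstack has two remedies: it may push these two boxes together, or
it may pop them together. It must use exactly one. Any other two boxes
travel together on both journeys or on neither. Apart from a
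normalisation, these conditions describe sorting completely
(Proposition \ref{PLAN}). Two sortings of a permutation can then be
compared directly, by taking the union of a push from one and a pop
from the other (Lemma \ref{RIGID}). That short comparison replaces the
analysis of equivalence in \cite{AA}, and it removes the need for a
sorting algorithm. The automaton is left with only a finite list of
forbidden configurations to watch for. A reader who wants just this
result may skip Sections \ref{BASISSEC} and \ref{GFSEC}.

Several ingredients come from earlier work, although we prove what we
need of them. Reduced sequences, and their connection with
right-to-left maxima, are from \cite{AA}. The exceptional families of
Lemma \ref{SHAPE} also appear there, as does the idea of choosing
representatives for them. The graph that we attach to a permutation is,
up to symmetry, the one used by Even and Itai \cite{EI} for stacks in
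parallel. Lemma \ref{RIGID} is in the spirit of Whitney's theorem on
recovering a graph from its line graph \cite{Whi}. Forbidden
configurations of a similar form were used for another machine by
Elder, Lee and Rechnitzer \cite{ELR}.

\section{Definitions and formalities}

Fix $1\le s,t\le\infty$. Stacks are written with the top on the left.
For $1\le k\le s$ the push $\sigma[k]$ transfers the first $k$ entries
of the input to the front of the working stack. For $1\le k\le t$ the
pop $\tau[k]$ transfers the first $k$ entries of the working stack to
the front of the output. We abbreviate $\sigma[1]$ and $\tau[1]$ to
$\sigma$ and $\tau$.

A word in these letters is an {\em operation sequence} of {\em size}
$n$ if it pushes and pops $n$ entries in all, and no prefix pops more
than it pushes. It {\em sorts} exactly one permutation into
$12\cdots n$, namely the inverse of the one that it produces from
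$12\cdots n$. Sequences which sort the same permutation are
{\em equivalent}. The set of sortable permutations is $\F(s,t)$.
Deleting entries from a sorting leaves a sorting, so $\F(s,t)$ is closed
under taking patterns. Its {\em basis} $U(s,t)$ is the set of unsortable
permutations all of whose proper patterns are sortable.

An operation sequence is {\em reduced} if $\sigma\tau$ is the only way
in which a push is ever followed immediately by a pop. Any other factor
$\sigma[a]\tau[b]$ has the same effect as
\[
\sigma^b\tau^b\sigma[a-b] \quad (a\ge b) \qquad\mbox{or}\qquad
\tau[b-a]\sigma^a\tau^a \quad (a<b),
\]
where $\sigma[0]$ is omitted. These replacements respect the load
limits and lengthen the word, which can have at most $2n$ letters. So
every operation sequence is equivalent to a reduced one.

An {\em interval} of a permutation $\pi$ is a set of entries which is
consecutive both in position and in value. For an entry $y$, let $m(y)$
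be the largest entry at or after $y$. The entries with $m(y)=y$ are the
right-to-left maxima, which we call simply the {\em maxima}.

\begin{definition}
Two entries are {\em tied} if they form the $21$ of an occurrence of
$213$. Thus, when $x$ precedes $y$, they are tied if and only if
$y<x<m(y)$.
\end{definition}

The ties are the edges of a graph on the entries. We reserve the word
{\em component} for its connected components with at least two entries.
The remaining entries, which include all the maxima, are
{\em isolated}.

\section{The sorting procedures}

Which entries can travel together? From now on we identify a push or a
pop with the set of entries that it moves.

\begin{definition}
A {\em plan} for $\pi$ is a pair of partitions of its entries, one into
{\em pushes} and one into {\em pops}, such that:
\begin{itemize}
\item[(P1)] each push is consecutive in position and has at most $s$
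entries, and each pop is consecutive in value and has at most $t$
entries;
\item[(P2)] each maximum is alone in its push and in its pop;
\item[(P3)] two tied entries share a push or a pop but not both, and
two untied entries share both or neither.
\end{itemize}
\end{definition}

Take the two examples which open \cite{AA}. The ties of $236415$ are
$21$, $31$ and $41$, and there is a plan with pushes
$23\,|\,6\,|\,41\,|\,5$ and pops $123\,|\,4\,|\,5\,|\,6$. In $35142$ the
tied entries $3$ and $1$ are separated in position by the maximum $5$
and in value by the maximum $2$, so there is no plan.

\begin{proposition}
\label{PLAN}
Recording the pushes and pops gives a bijection from the reduced
sequences which sort $\pi$ to the plans for $\pi$.
\end{proposition}

\begin{proof}
Write $\pi=\gamma_1m_1\cdots\gamma_km_k$, where $m_1>\cdots>m_k$ are the
maxima, and put $m_{k+1}=0$. A reduced sequence falls into rounds, each
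a run of pushes followed by a run of pops. The last entry pushed in a
round is pushed alone and at once popped alone. If $\pi$ is being
sorted, this must be the largest entry not yet output. By induction,
round $i$ is therefore:
\begin{quote}
push the entries of $\gamma_i$; push $m_i$; pop $m_i$; pop the entries
with values strictly between $m_{i+1}$ and $m_i$.
\end{quote}
So (P1) and (P2) hold, and the pushes and pops determine the sequence.

Now take any two partitions satisfying (P1) and (P2). Schedule them in
these rounds, the pushes from left to right and the pops from largest
to smallest. Every entry greater than $m_{i+1}$ lies in
$\gamma_1m_1\cdots\gamma_im_i$, so it is pushed before it is due to be
popped, and we obtain a reduced sequence. This sequence sorts $\pi$ if
and only if each pop finds its own entries on top of the working stack
in increasing order. Equivalently, whenever the schedule makes two
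entries meet in the working stack, the upper one must either be due to
leave first, or be the smaller and be due to leave with the other.

Let $x$ precede $y$. If they meet, then $x$ is the upper one when they
share a push, and $y$ is the upper one otherwise.
\begin{itemize}
\item If $x<y$, they meet, and $x$ is not due to leave first. The
requirement is that they share a pop if and only if they share a push.
\item If $y<x<m(y)$, they meet while waiting for $m(y)$, and $y$ is not
due to leave first. The requirement is that they share a pop if and
only if they do not share a push.
\item If $x>m(y)$, then $x$ is due to leave before $y$ is pushed. They
share neither a push nor a pop, and nothing is required.
\end{itemize}
Together these requirements are (P3).
\end{proof}

A {\em cell} of a plan is a non-empty intersection of a push with a pop.
Its entries lie together in the working stack and make both journeys
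together, so a cell is an interval of $\pi$. By (P3), entries in the
same cell are tied to the same entries, and untied entries which share
a push or a pop share a cell.

It follows that a component is a union of pushes, and also a union of
pops. These are determined once we know, for each tie of the component,
whether it lies in a push or in a pop. For two untied entries of a
component share a cell exactly when some third entry is tied to both in
the same one of these two ways.

Recall that a graph is {\em complete multipartite} if its vertices can
be divided into parts so that two are adjacent exactly when they are in
different parts. Equivalently, no three vertices span exactly one edge.
Call a component {\em free} if it is complete multipartite and is an
interval of $\pi$. The next lemma is the heart of the paper.

\begin{lemma}
\label{RIGID}
If two plans for $\pi$ differ on a component $K$, then $K$ is free.
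\end{lemma}

\begin{proof}
Some tie $xy$ of $K$ lies in a push $B$ of one plan, say the first, and
in a pop $C$ of the second. In the first plan $x$ and $y$ have different
pops, so
\begin{equation}
\label{BOTH}
\mbox{no entry outside $B$ is tied to both $x$ and $y$.}
\end{equation}
Hence each entry of $C\setminus B$ shares a cell of the second plan with
$x$ or with $y$. Symmetrically, each entry of $B\setminus C$ shares a
cell of the first plan with $x$ or with $y$. So $I=B\cup C$ is obtained
from $B$ by adjoining the cells of $x$ and $y$ in the second plan, and
from $C$ by adjoining their cells in the first. The former description
shows that $I$ is consecutive in position, and the latter that it is
consecutive in value. Also $B$ is complete multipartite, with its cells
as parts, and each further entry of $I$ has the same neighbours as $x$
or as $y$. Thus $I$ is complete multipartite, and is connected since it
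contains a tie.

Suppose that $w\notin I$ is tied to $p\in I$, and let $r$ complete the
occurrence of $213$. Then $w$ lies between $p$ and $r$ in value or in
position, so $r\notin I$. As $I$ is an interval, any of its entries can
replace $p$ in this occurrence, which contradicts (\ref{BOTH}). So no
tie leaves $I$, and $K=I$.
\end{proof}

A free component is an interval containing no maximum, so it is
followed by a larger entry and all its inversions are ties. Its pattern
$\kappa$ therefore consists of two or more increasing intervals, the
{\em layers}, arranged in decreasing order, as in $56\,4\,123$. We call
every pattern of this form {\em free}. Let $\kappa^+$ be $\kappa$
followed by a new largest entry. A {\em local plan} for $\kappa$ is a
plan for $\kappa^+$ with that last entry left out. Every plan for $\pi$
induces a local plan on each free component, and exchanging this for
any other local plan preserves (P1)--(P3).

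\begin{lemma}
\label{SHAPE}
A local plan has one of three forms: a single push, with the layers as
pops; a single pop, with the layers as pushes; or two pushes and two
pops.
\end{lemma}

\begin{proof}
Suppose first that each layer is a cell. Any two layers share a push or
a pop. If they do not all lie in one push, take two in different
pushes. These share a pop, and so must every other layer, since it
cannot share a push with both.

Otherwise some layer has entries $p$ and $q$ which share neither a push
nor a pop. Any entry $y$ of another layer shares its push with one of
them and its pop with the other. Any further entry in the layer of $p$
and $q$ is tied to $y$, so it shares a push or a pop, and hence a cell,
with $p$ or $q$. Thus the pushes and pops of $p$ and $q$ are the only
ones.
\end{proof}

For each free pattern which has a local plan, choose one: the single
push if possible, failing that the single pop, and failing that any
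one. The others are {\em rejected}. A rejected plan either has two
pushes and two pops, or is a single pop whose entries also fit in a
single push. So {\em a rejected plan has at most $2\min(s,t)$ entries}.

Call a plan, and its reduced sequence, {\em standard} if every isolated
entry is alone in its push and its pop, and every free component carries
its chosen local plan.

\begin{proposition}
\label{STANDARD}
Every permutation in $\F(s,t)$ has exactly one standard plan.
\end{proposition}

\begin{proof}
Take any plan. By (P3), the push and the pop of an isolated entry are
one and the same set of isolated entries, and we may split this set into
singletons. Then put the chosen local plan on each free component. The
result is standard, and it is unique by Lemma \ref{RIGID}.
\end{proof}

\section{Finite basis results}
\label{BASISSEC}

The conditions defining a plan involve only a few entries at a time.
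Away from free components, Lemma \ref{RIGID} forces the plans of small
patterns to agree with one another, and so they can be pasted together.

Call a set of entries of $\pi$ {\em full} if it contains $m(y)$ whenever
it contains $y$. Unions of full sets are full, and $X\cup m(X)$ is full
for every $X$. Regarded as a permutation in its own right, a full set has
just the maxima and ties that it inherits from $\pi$. In particular, a
plan restricts to a plan on any full subset.

\begin{theorem}
\label{BASIS}
The basis $U(s,t)$ is finite for all $1\le s,t\le\infty$. Its members
have length at most $10(c+1)$, where $c$ is the largest finite member of
$\{2,s,t\}$.
\end{theorem}

\begin{proof}
Let $\pi\in U(s,t)$, and suppose first that $\pi$ has a free component,
with pattern $\kappa$. Delete all but one entry of this component. The
survivor is isolated, so it travels alone in the standard plan of what
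remains. Substituting a local plan for it would give a plan for $\pi$.
So $\kappa$ has no local plan, and $\pi=\kappa^+$ by minimality. Since a
single push is impossible, $\kappa$ has more than $s$ entries or a layer
with more than $t$. The same holds with $s$ and $t$ exchanged. Hence
$\min(s,t)\le c$, and at most $2c+2$ entries witness these two facts. If
$\kappa$ had more than $2c+3$ entries, we could extend the witnesses to a
set of exactly $2c+3$ entries meeting at least two layers. By Lemma
\ref{SHAPE} this smaller free pattern would have no local plan, contrary
to minimality. So $\pi$ has length at most $2c+4$.

Now suppose that $\pi$ has no free component. For each entry $x$ we
choose a set $X$ of at most five entries, including $x$. If $x$ is
isolated, take $X=\{x\}$. Otherwise let $xy$ be a tie, in the component
$K$ say.
\begin{itemize}
\item If some entry of $K$ is tied to neither $x$ nor $y$, take such an
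entry at distance two from $\{x,y\}$, together with $x$, $y$ and an
intermediate entry. This set is connected and is not complete
multipartite.
\item If not, then every subset of $K$ containing $x$ and $y$ is
connected. Take $x$, $y$ and three entries showing that $K$ is not free:
either three of $K$ spanning exactly one tie, or two of $K$ and an entry
outside $K$ lying between them in position or value.
\end{itemize}
Put $W_x=X\cup m(X)$. Unless $x$ is isolated in $\pi$, it lies in a
component which is not free in every full set containing $W_x$.

Assume that $\pi$ is longer than $10(c+1)$. For each set $S$ of at most
$c+1$ entries, $W_S=\bigcup_{x\in S}W_x$ is a proper full subset, and so
has a standard plan. Declare that two entries $x,y$ of $\pi$ share a
push, or a pop, if they do so in the standard plan of $W_{\{x,y\}}$. The
standard plan of $W_S$ gives the same verdict whenever $x,y\in S$. This
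is clear if $x$ is isolated, and otherwise it follows by restricting that
plan to $W_{\{x,y\}}$ and applying Lemma \ref{RIGID}.

A failure of our two relations to be transitive, or to satisfy
(P1)--(P3), would be witnessed by a set $S$ of at most $c+1$ entries. It
would then be a failure of the plan of $W_S$. So we have defined a plan
for $\pi$, a contradiction.
\end{proof}

\section{Enumeration for $\F(s,t)$}

To count sortable permutations it is enough, by Proposition
\ref{STANDARD}, to count standard sequences. We first show how to
recognise these without reference to the permutations that they sort.

A {\em bad pair} is either $(\sigma[k],\tau[k])$ with
$2\le k\le\min(s,t)$, or a pair $(u,v)$ in which $u$ lists the pushes and
$v$ the pops of a rejected local plan, in the order of their execution.
Its {\em size}, the number of entries moved, is at most $2\min(s,t)$. A
sequence {\em contains} $(u,v)$ if it has a factor $u\beta v$ in which
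$\beta$ is an operation sequence.

\begin{lemma}
\label{BAD}
A reduced sequence is standard if and only if it contains no bad pair.
\end{lemma}

\begin{proof}
If the sequence is not standard, there is an interval $K$ which is either
both a push and a pop of size at least two, or a free component carrying
a rejected plan. As $K$ contains no maximum, its pushes are successive
letters of one round, and so are its pops. These form a bad pair
$(u,v)$. The word between them starts and ends with $K$ on top of the
working stack and does not disturb $K$, so it is an operation sequence.

Conversely, let $u\beta v$ be a factor of the kind described. Then $v$
pops exactly the entries pushed by $u$. They form an interval $K$ whose
pattern is the one sorted by $uv$. By (P3) no tie leaves $K$, and $u$ and
$v$ determine the ties inside it. So $K$ is either a push of two or more
isolated entries, or a free component carrying a rejected plan.
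\end{proof}

\begin{theorem}
\label{DPDA}
For finite $s$ and $t$ there is a deterministic pushdown automaton which
accepts only reduced operation sequences, and accepts exactly one from
each equivalence class.
\end{theorem}

\begin{proof}
We accept the standard sequences. Put $L=2\min(s,t)$, so that each word
in a bad pair has at most $L$ letters. The automaton keeps one token for
each entry in the working stack. On reading $\sigma[k]$ it adds $k-1$
blank tokens, and then a token labelled with the last $L$ letters read,
including this one (or with all of them, if there are fewer). On reading
$\tau[k]$ it removes $k$ tokens, rejecting if it cannot. For a bad pair
$(u,v)$, the word read so far ends in $u\beta$ for some operation
sequence $\beta$ exactly when the label of the top token ends in $u$.

The finite control remembers the last $L$ letters, and the token that was
on top just before each was read. It rejects if the latest letters spell
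$v$ and the label on top just before them ended in $u$, for some bad pair
$(u,v)$. It also rejects any factor $\sigma[a]\tau[b]$ other than
$\sigma\tau$. A word which is not rejected is accepted if no tokens
remain. Lemma \ref{BAD} and Proposition \ref{STANDARD} complete the
proof.
\end{proof}

\begin{corollary}
For finite $s$ and $t$ the class $\F(s,t)$, and so also the class of its
inverses, has an algebraic generating function.
\end{corollary}

\begin{proof}
A deterministic context-free language has an unambiguous grammar
\cite{HoU}. In this grammar replace each letter $\sigma[k]$ or $\tau[k]$
by $k$ copies of itself. The grammar remains unambiguous, and its words
of length $2n$ correspond to the sortable permutations of length $n$. By
the theorem of Chomsky and Sch\"utzenberger \cite{ChS}, the series
counting the words of an unambiguous context-free language by length is
algebraic.
\end{proof}

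\section{Explicit enumeration, and $\F(\infty,\infty)$}
\label{GFSEC}

Lemma \ref{BAD} also lets us write the equations down directly, whether
or not $s$ and $t$ are finite. Let $f(z)$ count $\F(s,t)$ by length,
including the empty permutation, and let $D(z)$ count the bad pairs by
size. Below, $i$ runs from $1$ to $s$ if $s$ is finite, and otherwise
takes only the value $\infty$, with $\infty-1=\infty$. The index $j$
depends on $t$ in the same way.

\begin{proposition}
\label{SYSTEM}
There are power series $A_{i,j}$ such that, with $A_{i,j}$ read as zero
when either index is zero,
\begin{align}
A_{i,j}&=z\bigl(A_{i-1,j-1}+(1+A_{i-1,t})\,f\,(1+A_{s,j-1})-1\bigr),
\label{AEQ}\\
1-1/f&=z+A_{s,t}-(f-1)D.
\label{FEQ}
\end{align}
\end{proposition}

\begin{proof}
Splitting each move into unit steps turns an operation sequence into a
Dyck path, and so into a plane forest with a vertex for each matched pair
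of steps. To recover the moves, {\em push-join} a vertex to its first
child if their up steps belong to one push, and {\em pop-join} it to its
last child if their down steps belong to one pop. The sequence is reduced
exactly when no leaf is joined to its parent.

Call a maximal set of vertices connected by joins a {\em cluster}. In a
factor $u\beta v$ of a reduced sequence, with $(u,v)$ bad and $\beta$ an
operation sequence, the vertices belonging to $u$ and $v$ form a cluster,
since they make up one cell or one component. Call such a cluster bad. It
is a path, and $\beta$ is the forest of descendants of its last vertex.
That vertex is joined to its parent, so $\beta$ is not empty.

By Lemma \ref{BAD}, $f$ counts the reduced forests with no bad cluster.
Let $A_{i,j}$ count the reduced trees with at least two vertices in which
the root's push has size at most $i$, the root's pop has size at most
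$j$, and no cluster is bad except possibly the root's. The root may be
joined in both ways to an only child. If it is not, its subtrees consist
of an optional push-joined one, then a standard forest, then an optional
pop-joined one, and these are not all absent. This gives (\ref{AEQ}).

Among the trees counted by $A_{s,t}$, those whose root cluster is bad are
the words $u\beta v$ with $(u,v)$ bad and $\beta$ standard and non-empty.
They are counted by $(f-1)D$. So the right side of (\ref{FEQ}) counts the
standard trees, and a standard forest is a sequence of these.
\end{proof}

For example, when $s=t=2$ the only bad pairs are $(\sigma[2],\tau[2])$
and $(\sigma\sigma,\tau[2])$, so $D=2z^2$. From (\ref{AEQ}) we get
$A_{1,1}=z(f-1)$ and $1+A_{1,2}=1+A_{2,1}=(1-z)/(1-zf)$. Then
(\ref{FEQ}) becomes
\[
(f-1)(1+z^2f)(1-zf)^2=z(1-z)^2f^2,
\]
which expands to the quartic obtained from the automaton in \cite{AA}.

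The next theorem includes the case of one unlimited forklift, treated at
the end of \cite{AA}, and the case of two, which is Question 1 there.

\begin{theorem}
The generating function $f$ of $\F(s,t)$ is algebraic for all
$1\le s,t\le\infty$. For $s=t=\infty$ it satisfies
\begin{equation}
\label{QUARTIC}
z\bigl(h+(1-z)f\bigr)^2=(1-z)h+z^2f,
\end{equation}
where
\[
h=(f-1)(1+Df)\qquad\mbox{and}\qquad
D=\frac{2z^2}{1-2z}+\frac{2z^3}{(1-z)^3}.
\]
\end{theorem}

\begin{proof}
If $s$ or $t$ is finite, then $D$ is a polynomial divisible by $z$. Put
$g=f-1$, write (\ref{FEQ}) as $g=(1+g)(z+A_{s,t}-gD)$, and substitute for
$A_{s,t}$ from (\ref{AEQ}). Each of the finitely many series $g$ and
$A_{i,j}$ is now expressed as $z$ times a polynomial in $z$ and these
series. The power series solution of any such system is algebraic
\cite[Section 6.6]{Sta}.

Let $s=t=\infty$, and put $Y=z/(1-z)$. The single push is always chosen,
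so by Lemma \ref{SHAPE} the bad pairs are of three kinds. The pairs
$(\sigma[k],\tau[k])$ contribute $Y-z$. The single pops, one for each
sequence of at least two layer sizes, contribute $Y^2/(1-Y)$. The rest
have the form $(\sigma[a]\sigma[n-a],\,\tau[n-b]\tau[b])$ with
$0<a,b<n$. If $a=b$ there are no ties, so this is not a local plan. If
$a\ne b$ there are three cells, and the ties are exactly those between
the middle cell and the other two. This graph is complete bipartite, so
we do have a local plan. The three cell sizes are arbitrary, as is the
sign of $a-b$, and the contribution is $2Y^3$. The three contributions
sum to the stated $D$.

Finally, with $A=A_{\infty,\infty}$, equation (\ref{FEQ}) reads
$fA=h-zf$ and equation (\ref{AEQ}) reads $(1-z)A=z(f(1+A)^2-1)$.
Eliminating $A$ gives (\ref{QUARTIC}), a quartic in $f$ with leading
coefficient $zD^2\ne0$.
\end{proof}

The series for the unlimited forkstack begins
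\[
f=1+z+2z^2+6z^3+24z^4+119z^5+649z^6+3620z^7+\cdots.
\]
Its early terms can be checked against the basis reported in \cite{AA},
whose shortest members are $35142$ and $45$ permutations of length six.
Exactly $26$ permutations of length six contain $35142$, and
$720-26-45=649$.

The longest members of that basis have length seven, whereas Theorem
\ref{BASIS} promises only thirty. On the other hand $U(1,t)$ has a member
of length $t+2$ \cite{AA}, so the order of growth of our bound cannot be
improved. This suggests:

\begin{question}
How long is the longest member of $U(s,t)$?
\end{question}

\end{document}
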